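# A short proof that indescribable cardinals are nonisolated in the higher derived topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cody extended Bagaria's derived topologies on a regular cardinal $\mu$ to a sequence $\langle\tau_\xi:\xi<\mu^+\rangle$. He proved that $\tau_{\xi+1}$ has stationarily many nonisolated points if stationarily many $\alpha<\mu$ are sufficiently indescribable. We prove this directly from the definitions. The definition of "limit point" is a well-founded recursion with a first-order step, and indescribability reflects every recursion of this form.

## 1. Introduction

Throughout, $\mu$ is a regular uncountable cardinal and $\xi<\mu^+$. Definitions are recalled in Section 2. We prove the main theorem of Cody [C, abstract and Corollary 6.19] in the following form.

**Theorem A.** *There is a club $C\subseteq\mu$ such that, whenever $\alpha\in C$ and $A\subseteq\alpha$ is $\Pi^1_{f^\mu_\xi(\alpha)}$-indescribable in $\alpha$, we have $\alpha\in d_{\xi+1}(A)$. In particular, if*
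$$S_\xi=\{\alpha<\mu:\alpha\text{ is }\Pi^1_{f^\mu_\xi(\alpha)}\text{-indescribable}\}$$
*is stationary, then stationarily many points are nonisolated in $(\mu,\tau_{\xi+1})$.*

**Previous proofs.** Nondiscreteness from indescribability appears for finite $\xi$ in Beklemishev–Gabelaia [BG]. It is due to Bagaria [B] for $\xi<\mu$, and to Cody for all $\xi<\mu^+$. These proofs first characterize nonisolated points by simultaneous stationary reflection, and then show that indescribable cardinals have that reflection property. Cody's proof has four parts:

1. a calculus of canonical functions and restricted formulas, developed with generic ultrapowers and already incorporating simplifications by Cody and Holy [C, §§2–3; CH];
2. an auxiliary notion of stationarity, and its comparison with simultaneous stationarity [C, 6.10–6.13];
3. a simultaneous induction on three statements, which yields the characterization [C, 6.14–6.16];
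4. the expressibility and reflection of simultaneous stationarity [C, 6.17–6.18].

Bagaria and Cody [BC] recently proved a converse to the last step in $L$, citing [C] for the forward direction. I know of no other proof of Theorem A for $\xi\ge\mu$.

**What is new.** The proof given here, which is all in Section 3, uses no higher stationarity. Parts 2 and 3 disappear, and part 1 becomes one diagonal intersection. Part 4 is replaced by a general reflection lemma with a three-line family of formulas. The key is to reflect a *finite list* of derived sets as a single object. Cantor's definition of a limit point then already has the required form, and finite intersections never have to be reduced to pairs.

For completeness, we also reprove the two statements that accompany the theorem in [C]. Section 4 gives the characterization of nonisolated points. Section 5 shows that $S_\xi$ is stationary when $\mu$ is $\Pi^1_{\xi+1}$-indescribable. Theorem A uses neither section, and no result of the cited papers is assumed anywhere.

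**Borrowed ideas.** The recursion in Lemma 2 is that of a game with a descending ordinal clock. Sharpe–Welch [SW] and Brickhill–Welch [BW] use such games to define their versions of indescribability, and [BW] expresses higher stationarity by a game. Storing information about smaller ordinals in one parameter is a device used in [C].

## 2. Definitions

The definitions are those of [C].

**Canonical functions.** Let $\kappa$ be regular and uncountable. Fix bijections $b_\zeta:\kappa\to\zeta$ for $\kappa\le\zeta<\kappa^+$. For $\beta<\kappa$ put
$$F^\kappa_\zeta(\beta)=\begin{cases}\zeta&\text{if }\zeta<\kappa,\\ b_\zeta[\beta]&\text{if }\kappa\le\zeta<\kappa^+,\end{cases}\qquad f^\kappa_\zeta(\beta)=\operatorname{otp}F^\kappa_\zeta(\beta).$$

**Indescribability.** Formulas over $V_\kappa$ may have arbitrary first-order parameters, and finitely many second-order parameters and free second-order variables.

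- The $\Pi^1_0$ and $\Sigma^1_0$ formulas are the first-order ones.
- A $\Pi^1_{\zeta+1}$ formula is $\forall X_1\cdots\forall X_m\,\psi$, where $\psi$ is $\Sigma^1_\zeta$ and $m<\omega$.
- For limit $\lambda$, a $\Pi^1_\lambda$ formula is $\bigwedge_{\zeta<\lambda}\varphi_\zeta$, where each $\varphi_\zeta$ is $\Pi^1_\zeta$.

The $\Sigma$ classes are defined dually.

The *restriction* $\varphi|^\kappa_\beta$ replaces each second-order parameter $R$ by $R\cap V_\beta$. In each conjunction or disjunction of limit length $\lambda$, it keeps only the terms with index in $F^\kappa_\lambda(\beta)$, renumbered in increasing order. Put $\varphi|^\kappa_\kappa=\varphi$.

For $\nu<\kappa^+$, a set $A\subseteq\kappa$ is *$\Pi^1_\nu$-indescribable in $\kappa$* if for every $\Pi^1_\nu$ sentence $\varphi$ true in $V_\kappa$ there is a regular $\beta\in A$ such that $\varphi|^\kappa_\beta$ is a well-formed sentence over $V_\beta$ and is true there. The cardinal $\kappa$ is $\Pi^1_\nu$-indescribable if this holds for $A=\kappa$. The proof of Theorem A does not use the regularity of $\beta$, so it also covers the convention that omits this requirement.

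**Derived topologies.** Define $d_\zeta:\mathcal P(\mu)\to\mathcal P(\mu)$ by recursion on $\zeta<\mu^+$. We put $\beta\in d_\zeta(A)$ if $\beta$ is a limit point of $A$ in the topology generated by the order topology and the sets $d_\eta(B)$, for $\eta\in F^\mu_\zeta(\beta)$ and $B\subseteq\mu$. The closed sets of $\tau_\zeta$ are the sets $A$ with $d_\zeta(A)\subseteq A$. For $\zeta<\mu$ these are Bagaria's topologies.

Call $d_{\eta_1}(B_1)\cap\dots\cap d_{\eta_n}(B_n)$ a *basic set with levels* $\eta_1,\dots,\eta_n$. We allow $n=0$, which gives $\mu$. Spelled out, the definition says that $d_\zeta(A)$ consists of limit ordinals, and that for limit $\beta$,
$$\beta\in d_\zeta(A)\iff
\begin{array}{l}A\cap U\text{ is unbounded in }\beta\text{ for every basic}\\ \text{set }U\ni\beta\text{ with levels in }F^\mu_\zeta(\beta).\end{array}\tag{1}$$
In particular, whether $\beta\in d_\zeta(A)$ depends only on $A\cap\beta$. We call this *locality*. It follows that $\beta$ is nonisolated in $\tau_\zeta$ exactly when $\beta\in d_\zeta(\mu)$.

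## 3. Proof of Theorem A

**Lemma 1.** *Let $\kappa$ be regular and uncountable, and let $e:\nu+1\to\kappa$ be injective. Put $L_\beta=\{\zeta\le\nu:e(\zeta)<\beta\}$. Club many $\beta<\kappa$ are* good for $e$, *meaning that:*

- *$\beta$ is a limit ordinal and $0,\nu\in L_\beta$;*
- *$\zeta\in L_\beta\iff\zeta+1\in L_\beta$, for all $\zeta<\nu$;*
- *$F^\kappa_\zeta(\beta)=L_\beta\cap\zeta$, for all $\zeta\in L_\beta\cup\{\nu+1\}$.*

*Proof.* Fix $\zeta\le\nu+1$. As $\beta$ varies, $F^\kappa_\zeta(\beta)$ and $L_\beta\cap\zeta$ form continuous increasing chains of sets of size $<\kappa$, both with union $\zeta$. So they agree on a club $C_\zeta$. Take $C_\zeta$ to consist of limit ordinals above $e(0)$ and $e(\nu)$, and above $e(\zeta+1)$ and $e(\zeta-1)$ where these are defined. The diagonal intersection
$$\{\beta\in C_{\nu+1}:\beta\in C_\zeta\text{ whenever }e(\zeta)<\beta\}$$
is a club of good ordinals. ∎

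Now let $\prec$ well-order a set $I\subseteq\kappa$ in type $\nu+1$. Let $\theta(i,X,j,Y)$ be a first-order formula whose parameters are subsets of $V_\kappa$. When we evaluate it in $V_\beta$, we intersect the parameters with $V_\beta$. For limit $\beta\le\kappa$, make the following definitions.

- A *position at $\beta$* is a pair $p=(i,X)$ with $i\in I\cap\beta$ and $X\subseteq V_\beta$.
- A position $q=(j,Y)$ *attacks* $p$ if $j\prec i$ and $V_\beta\models\theta(p,q)$.
- A position is *safe at $\beta$* if no position that is safe at $\beta$ attacks it.

The last clause is a recursion along $\prec$.

**Lemma 2 (safety reflects).** *If $A$ is $\Pi^1_\nu$-indescribable in $\kappa$ and $(i,X)$ is safe at $\kappa$, then $(i,X\cap V_\beta)$ is safe at $\beta$ for stationarily many $\beta\in A$.*

*Proof.* We use two abbreviations. First, $\neg\varphi$ is the formula of the dual class obtained by De Morgan's laws. Second, for first-order $\sigma$, we form $\sigma\to\varphi$ by renaming bound variables and replacing each level-$0$ constituent $\psi$ of $\varphi$ by $\sigma\to\psi$. We form $\sigma\wedge\varphi$ in the same way. This does not change the class of $\varphi$. These operations commute with restriction. They have their intended meaning both before and after restriction to any $\beta>0$, since no conjunction or disjunction becomes empty.

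Let $e:\nu+1\to I$ be the $\prec$-increasing enumeration. An ordinal below $\beta$ is a subset of $V_\beta$, so we may use a pair of second-order variables for a position $q=(j,Y)$. The statement that $q$ is a position attacking $p$ is then first-order. For levels up to $\nu$, define
$$\begin{aligned}
W_0(p)&:\quad \forall x\,(x=x),\\
W_{\zeta+1}(p)&:\quad \forall q\,\big[(q\text{ attacks }p\ \wedge\ j\preceq e(\zeta))\to\neg W_\zeta(q)\big],\\
W_\lambda(p)&:\quad \textstyle\bigwedge_{\zeta<\lambda}W_\zeta(p)\qquad(\lambda\text{ a limit}).
\end{aligned}$$
By induction, $W_\zeta$ is $\Pi^1_\zeta$. Its only second-order parameters are $I$, $\prec$ and those of $\theta$.

*Claim.* Suppose that $\beta$ is good for $e$ or $\beta=\kappa$. For every $\zeta\in L_\beta$ and every position $p$ at $\beta$,
$$V_\beta\models (W_\zeta|^\kappa_\beta)(p)\iff\text{no safe }(j,Y)\text{ with }j\prec e(\zeta)\text{ attacks }p.$$
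In particular, if $p=(i',X')$ with $i'\preceq e(\zeta)$, the formula says that $p$ is safe.

We prove the claim by induction on $\zeta$. The case $0$ is trivial. If $\zeta+1\in L_\beta$, then $\zeta\in L_\beta$. So for $j\preceq e(\zeta)$ the restriction of $W_\zeta(q)$ says that $q$ is safe, which gives the claim for $\zeta+1$. At a limit $\lambda\in L_\beta$, the surviving conjuncts are those indexed by $L_\beta\cap\lambda$. These cover every relevant attacker: if $j=e(\eta)<\beta$ and $\eta<\lambda$, then $\eta+1\in L_\beta\cap\lambda$. This proves the claim.

Let $D\subseteq\kappa$ be club. By Lemma 1, we may assume that it consists of good ordinals above $i$. The $\Pi^1_\nu$ sentence
$$\text{“}D\text{ is unbounded in the ordinals”}\ \wedge\ W_\nu(i,X)$$
is true in $V_\kappa$, so its restriction holds at some $\beta\in A$. Then $\beta\in D$, and by the claim $(i,X\cap V_\beta)$ is safe at $\beta$. ∎

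**Proof of Theorem A.** Fix an injection $e:\xi+1\to\mu$ and a club $G$ of ordinals good for $e$. Let $C$ be the set of limit points of $G$ below $\mu$. Suppose that $\alpha\in C$ and that $A$ is $\Pi^1_{f^\mu_\xi(\alpha)}$-indescribable in $\alpha$.

Order $I=e[L_\alpha]\subseteq\alpha$ by $e(\eta)\prec e(\zeta)\iff\eta<\zeta$. Since $L_\alpha=F^\mu_\xi(\alpha)\cup\{\xi\}$, this order has type $f^\mu_\xi(\alpha)+1$. We will apply Lemma 2 with $\kappa=\alpha$.

Let $\beta\in G$ with $\beta\le\alpha$. A *list at $\beta$* is a finite sequence $p=\langle(\zeta_k,B_k):k<n\rangle$, where $\zeta_k\in L_\beta$ and $B_k$ is an unbounded subset of $\beta$. Put
$$\operatorname{rk}p=\max_{k<n}\zeta_k,\qquad U_p=\bigcap_{k<n}d_{\zeta_k}(B_k).$$
The empty list has rank $0$ and $U_p=\mu$. By locality, every basic set containing $\beta$ with levels in $L_\beta$ agrees on $\beta+1$ with some $U_p$ having the same levels. Identify $p$ with the position
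$$\big(e(\operatorname{rk}p),\ \{(k,e(\zeta_k),\gamma):k<n,\ \gamma\in B_k\}\big).$$
Let $\theta(p,q)$ say:

> $p$ and $q$ are lists, and $p$ has an entry $(\zeta,B)$ such that $\operatorname{rk}q<\zeta$ and $B\cap U_q$ is bounded.

One first-order formula expresses this over all the $V_\beta$ in question. Its parameters are $I$, $\prec$ and the table
$$R=\{(e(\zeta),\gamma,x):\zeta\in L_\alpha,\ \gamma<\alpha,\ x\subseteq\gamma,\ \gamma\in d_\zeta(x)\}\subseteq V_\alpha .$$
Indeed, for $\gamma<\beta$ and $\zeta\in L_\beta$, locality gives $\gamma\in d_\zeta(B)\iff(e(\zeta),\gamma,B\cap\gamma)\in R\cap V_\beta$.

Consider an entry $(\zeta,B)$ of a list $p$ at $\beta$. If $\zeta=0$, then $\beta\in d_\zeta(B)$, because $B$ is unbounded. If $\zeta>0$, recall that $F^\mu_\zeta(\beta)=L_\beta\cap\zeta$. So (1) says that $\beta\notin d_\zeta(B)$ exactly when some list $q$ of rank $<\zeta$ has $\beta\in U_q$ and $B\cap U_q$ bounded in $\beta$. Thus $\beta\in U_p$ if and only if no list $q$ with $\beta\in U_q$ attacks $p$. This is the recursion that defines safety, so by induction on rank,
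$$p\text{ is safe at }\beta\iff\beta\in U_p.\tag{2}$$

Now let $p=\langle(\zeta_k,B_k):k<n\rangle$ be a list at $\alpha$ with $\alpha\in U_p$. By (2), it is safe at $\alpha$. For club many $\beta<\alpha$, we have $\beta\in G$, and cutting $p$ down to $V_\beta$ gives a list at $\beta$, namely $\langle(\zeta_k,B_k\cap\beta):k<n\rangle$. By Lemma 2, this list is safe for stationarily many such $\beta\in A$. By (2) and locality, these $\beta$ lie in $U_p$.

Hence $A\cap U_p$ is unbounded in $\alpha$. Since $F^\mu_{\xi+1}(\alpha)=L_\alpha$, (1) gives $\alpha\in d_{\xi+1}(A)$. Taking $A=\alpha$ shows that every point of $S_\xi\cap C$ is nonisolated in $\tau_{\xi+1}$. ∎

## 4. Complement: the characterization of nonisolated points

Let $\alpha$ be a limit ordinal and $\nu<|\alpha|^+$. A set $A$ is *$\nu$-s-stationary in $\alpha$* if it is unbounded in $\alpha$ and the following holds for each $\rho<\nu$:

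> $(Q_\rho)$ Any two sets that are $\rho$-s-stationary in $\alpha$ are both $f^\alpha_\rho(\beta)$-s-stationary in some $\beta\in A\cap\alpha$.

For other $\alpha$ and $\nu$, no set is $\nu$-s-stationary in $\alpha$. We call $\alpha$ *$\nu$-s-reflecting* if it is $\nu$-s-stationary in itself. Cody writes this recursion for regular $\alpha$. When $\alpha$ is not an uncountable regular cardinal, we take $f^\alpha_\rho$ to be constantly $\rho$, which is Bagaria's original clause.

**Theorem B** (cf. [C, Theorem 6.16]). *For club many $\alpha<\mu$ and all $A\subseteq\mu$, we have $\alpha\in d_\xi(A)$ if and only if $A$ is $f^\mu_\xi(\alpha)$-s-stationary in $\alpha$. In particular, such an $\alpha$ is nonisolated in $\tau_\xi$ if and only if it is $f^\mu_\xi(\alpha)$-s-reflecting.*

*Proof.* Take $e$, $G$ and $C$ as in Section 3, first shrinking $G$ so that $\beta\cap(\xi+1)\subseteq L_\beta$ for all $\beta\in G$. We omit the superscript $\mu$. We need four consequences of (1), of which the first two are immediate.

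**(a)** If $F_\eta(\beta)\subseteq F_\zeta(\beta)$ and $\beta\in d_\zeta B$, then $\beta\in d_\eta B$.

**(b)** If $\beta\in d_\eta(B)\cap U$, where $U$ is basic with levels in $F_\eta(\beta)$, then $\beta\in d_\eta(B\cap U)$. In particular, suppose that $\beta\in d_\eta B$ and $0\in F_\eta(\beta)$. Taking $U=d_0E$ shows that $\operatorname{cf}\beta>\omega$, and that $\beta\in d_\eta(B\cap E)$ for every club $E\subseteq\beta$.

**(c)** $d_\eta d_\eta B\subseteq d_\eta B$. To see this, let $\beta\in d_\eta d_\eta B$, and let $U\ni\beta$ be basic with levels in $F_\eta(\beta)$. These levels lie in $F_\eta(\gamma)$ for all large $\gamma<\beta$. So $B\cap U$ is unbounded in every large $\gamma<\beta$ belonging to $U\cap d_\eta B$, and such $\gamma$ are unbounded in $\beta$.

**(d)** $\beta\notin d_{\operatorname{cf}\beta+1}(\mu)$ (compare [BC, Proposition 2.2]). Otherwise, take the least counterexample $\beta$ and a cofinal $E\subseteq\beta$ of type $\lambda=\operatorname{cf}\beta$. By (a) and (1), some $\gamma<\beta$ lies in $d_0E\cap d_\lambda(\mu)$. Then $\operatorname{cf}\gamma<\lambda$, so by (a), $\gamma$ is a smaller counterexample.

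*Step 1: pairs suffice.* This step adapts the double reflection argument of [BG] and [B]. Let $\alpha\in C$ and $\zeta\in L_\alpha$, and let $A$ be unbounded in $\alpha$. We show that $\alpha\in d_\zeta A$ if and only if the following holds for every $\eta\in L_\alpha\cap\zeta$:

> $(P_\eta)$ If $\alpha\in d_\eta S\cap d_\eta T$, then $A\cap\alpha$ meets $d_\eta S\cap d_\eta T$.

Necessity follows from (1). For sufficiency, we first strengthen $(P_\eta)$ to
$$\alpha\in d_\eta S\cap d_\eta T\ \Longrightarrow\ \alpha\in d_\eta(A\cap d_\eta S\cap d_\eta T).\tag{3}$$
For $\eta=0$, apply $(P_0)$ to tails of $S$. For $\eta>0$, let $U\ni\alpha$ be basic with levels in $L_\alpha\cap\eta$. Let $E$ be any tail of $G\cap\alpha$ on which $L_\beta$ contains $\eta$ and these levels. By (b) and $(P_\eta)$, some $\beta\in A\cap\alpha$ lies in $d_\eta(S\cap U\cap E)\cap d_\eta T$. Then $\beta\in E$ because $E$ is closed, and hence $\beta\in U$ by (a) and (c). Since the tail was arbitrary, (3) follows.

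Now consider a basic set containing $\alpha$, with levels in $L_\alpha\cap\zeta$ and at least one factor. Write it as $U\cap d_\eta S_1\cap\dots\cap d_\eta S_n$, where $n\ge1$ and the levels of $U$ are below $\eta$. Put
$$T_0=S_1,\qquad T_k=A\cap d_\eta S_k\cap d_\eta T_{k-1}\quad(1\le k\le n).$$
By (3), $\alpha\in d_\eta T_n$, so $T_n\cap U$ is unbounded in $\alpha$. By (c), $T_n\subseteq A\cap d_\eta S_1\cap\dots\cap d_\eta S_n$. Thus $\alpha\in d_\zeta A$ by (1).

*Step 2: the two recursions agree.* We show by induction on $\zeta\le\xi$ that, for all $\alpha\in C$ with $\zeta\in L_\alpha$ and all $A$,
$$\alpha\in d_\zeta A\iff A\text{ is }f_\zeta(\alpha)\text{-s-stationary in }\alpha.$$
The map $\eta\mapsto f_\eta(\alpha)=\operatorname{otp}(L_\alpha\cap\eta)$ takes $L_\alpha\cap\zeta$ onto $f_\zeta(\alpha)$. So it suffices to show that $(P_\eta)$ is equivalent to $(Q_\rho)$, where $\eta\in L_\alpha\cap\zeta$ and $\rho=f_\eta(\alpha)$.

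By induction, the two conditions concern the same pairs $S,T$, and for $\eta=0$ they are identical. So assume that $\eta>0$ and that such a pair exists. By (b), $\operatorname{cf}\alpha>\omega$, so $C\cap\alpha$ is club in $\alpha$.

There is a club $E\subseteq C\cap\alpha$ on which $\eta\in L_\beta$ and $f^\alpha_\rho(\beta)=f_\eta(\beta)$. If $\alpha$ is regular, apply Lemma 1 at $\alpha$ to the $\prec$-increasing enumeration of $e[L_\alpha]$: on a club, both values equal $\operatorname{otp}(L_\beta\cap\eta)$. If $\alpha$ is singular, then (a), (d) and $\alpha\cap(\xi+1)\subseteq L_\alpha$ give $\eta\le\operatorname{cf}\alpha$, so both functions are constantly $\eta$.

By induction, reflection at a point $\beta\in E$ means the same thing in $(P_\eta)$ and in $(Q_\rho)$. By (b), we may replace $S$ by $S\cap E$, and then every reflection point below $\alpha$, in either sense, lies in $E$. Hence the two conditions are equivalent. ∎

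## 5. Complement: when the hypothesis holds

**Theorem C** (cf. [C, Corollaries 5.10 and 6.19]). *If $\mu$ is $\Pi^1_{\xi+1}$-indescribable, then $S_\xi$ is stationary.*

In [C] this rests on the construction of universal formulas. Here it follows from two applications of Lemma 2, because truth is also a recursion of the required form.

*Proof.* Lemma 2 remains valid when $\theta$ is $\Sigma^1_1$: in $W_{\zeta+1}$, move the set quantifiers of $\theta$ into the block $\forall q$.

Fix an injection $e:\xi+2\to\mu$, with range $I$ and induced order $\prec$. We consider only limit ordinals $\beta\le\mu$ above $\omega$, $e(\xi)$ and $e(\xi+1)$. Let $e_\beta$ be the $\prec$-increasing enumeration of $I\cap\beta$.

*Codes.* Let $\varphi$ be a $\Pi^1_\nu$ sentence over $V_\beta$, where $e_\beta(\nu)\preceq e(\xi)$. Regard its second-order parameters as values assigned to finitely many free variables.

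A node of the syntax tree of $\varphi$ is determined by the finite descending sequence of levels on the path to it from the root. Its *address* is the image of that sequence under $e_\beta$. Its *tag* is its leading quantifier block or infinitary connective or, at level $0$, the whole first-order formula.

The *code* of $\varphi$ at $\beta$ is the position $(e_\beta(\nu),X)$, where $X\subseteq V_\beta$ is the disjoint union of the set of pairs (address, tag) and the values of the variables. Being a code is first-order in $I$ and $\prec$: each node must have a tag and children appropriate to its level and class, and only finitely many variables, all second-order, may occur free.

Codes have the following property.

> $(*)$ If $\alpha\le\mu$ is regular and $(i,X)$ codes $\varphi$ at $\alpha$, then for club many $\beta<\alpha$, the sentence $\varphi|^\alpha_\beta$ is well formed and $(i,X\cap V_\beta)$ is its code at $\beta$.

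Indeed, let $\nu$ be the level of $\varphi$. Take $\beta$ good for $e_\alpha\restriction(\nu+1)$ and such that every address in $V_\beta$ has its tag in $V_\beta$. By goodness, the nodes that survive restriction are exactly those with addresses in $V_\beta$. Also by goodness, the renumbering $e_\beta^{-1}\circ e_\alpha$ of their levels preserves zero, successor steps and limits.

*Attacks on sentences.* A $\Pi$ sentence $\varphi$ of positive level is a conjunction, possibly trivial or iterated, of factors that are first-order or of the form $\forall\vec X\,\psi$. An *objection* to $\varphi$ is the negation of a first-order factor, or a sentence $\neg\psi(\vec B)$ obtained from a factor $\forall\vec X\,\psi$ and subsets $\vec B$ of $V_\beta$. Objections are $\Pi$ sentences of lower level, and $\varphi$ is false exactly when it has a true objection.

Call a sentence *admissible* if it has positive level or is true. Let the code of $\varphi$ be attacked by the codes of its admissible objections. Codes of level $0$ have no attackers. By induction on level, an admissible sentence is true if and only if its code is safe.

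*One more position.* Let $T$ be the set of pairs $(\gamma,y)$ such that $\gamma<\mu$ is regular and $(e(\xi),y)$ codes a true sentence at $\gamma$. Let $t=(e(\xi+1),\varnothing)$. Let $t$ be attacked at $\beta$ by each code $(e(\xi),Y)$ of an admissible sentence for which
$$Z_Y=\{\gamma<\beta:(\gamma,Y\cap V_\gamma)\in T\}$$
misses a club in $\beta$. Thus $t$ is safe at $\beta$ exactly when $Z_Y$ meets every club for each code $(e(\xi),Y)$ of a true sentence.

The attack relation is uniformly $\Sigma^1_1$. Forming an objection is first-order on codes: one takes a subtree, dualizes its tags and assigns values to finitely many variables. Existential set quantifiers are needed only for a club and for a satisfaction relation witnessing first-order truth.

*Reflection.* The set $A$ of regular cardinals below $\mu$ is $\Pi^1_{\xi+1}$-indescribable by definition. Let $(e(\xi),Y)$ code a true sentence $\varphi$ at $\mu$. If $\xi>0$, then Lemma 2 and $(*)$ show that $Z_Y$ is stationary. If $\xi=0$, the same follows directly from $(*)$, since $\varphi\wedge$ “$D$ is unbounded” is $\Pi^1_1$ for every club $D$. So $t$ is safe at $\mu$.

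By Lemma 2 again, $t$ is safe at stationarily many regular $\alpha<\mu$, which we may take to be good for $e$. At such an $\alpha$ we have $e_\alpha(f^\mu_\xi(\alpha))=e(\xi)$. So the safety of $t$, together with $(*)$, shows that every true $\Pi^1_{f^\mu_\xi(\alpha)}$ sentence over $V_\alpha$ has a true, well-formed restriction to some regular $\gamma<\alpha$. Hence $\alpha\in S_\xi$. ∎
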